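\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\charac}{char}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\CH{\mathrm{CH}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\tD{\widetilde{\Delta}}

\begin{document}
\title[The Chow ring of pointed hyperelliptic curves]{A short computation of the integral Chow ring of the stack of pointed hyperelliptic curves}
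\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow ring, hyperelliptic curve, moduli stack, automorphism}

\begin{abstract}
We give a short proof of Landi's presentations of the integral Chow ring of the stack $\cH_{g,n}$ of smooth $n$-pointed hyperelliptic curves, for $1\leq n\leq 2g+3$. The generators come from one affine bundle, and six cyclic group actions on curves replace the Chow envelopes of the discriminant. We also determine the two constants that Landi left open. His hypotheses include the case of characteristic $2g+1$ with $n\leq3$; we show that the presentations are false there, and prove them in every other case.
\end{abstract}
\maketitle

\section*{Introduction}
The integral Chow ring of the stack $\cH_g$ of smooth hyperelliptic curves was found by Vistoli~\cite{Vis98} for $g=2$, by Edidin and Fulghesu~\cite{EF09} for even $g$, and by Di Lorenzo~\cite{DL21} for odd $g$. Pernice~\cite{Per22} studied curves with one marked point, and Edidin and Hu~\cite{EH22} curves with marked Weierstrass points. With rational coefficients, Canning and Larson~\cite{CL22} treated $\cH_{g,n}$ for $n\leq2g+6$.

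Landi~\cite{Lan24} corrected Pernice's result, computed $\CH^*(\cH_{g,2})$, and gave presentations for $3\leq n\leq2g+3$ that depend on an undetermined integer $b_g$ and, when $n=2g+3$, on a second integer $c_g$. His proof constructs Chow envelopes of discriminants in weighted projective stacks, compares them with those for $\cH_g$, and continues by induction on $n$. It relies on the computations for $\cH_g$, on the divisor theory of~\cite{Lan23,EH21}, and on~\cite{EH22}.

The proof given here uses none of these results. It needs no envelopes, no induction on $n$, and no distinction between even and odd genus.

\subsection*{Results and Strategy}
Fix $g\geq2$ and a field $k$ whose characteristic does not divide $6g(g+1)$. This allows characteristic $0$ and every characteristic greater than $2g$. In $\cH_{g,n}$, let $\cW^i$ be the divisor where the $i$-th point is a Weierstrass point, and $\cZ^{i,j}$ the divisor where the $i$-th and $j$-th points are conjugate.

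\begin{definition}\label{def:R}
In $\Z[t,w,z_2,\ldots,z_n]$ put $z_1=-t$ and
\begin{gather}
t_i=t-2(z_i+t),\qquad w_i=w+(g+1)(z_i+t),\qquad z_{ij}=z_i+z_j+t,\label{eq:linear}\\
\delta=(4g+2)\bigl((g+1)t+2w\bigr).\notag
\end{gather}
Let $R_n$ be the quotient of this polynomial ring by $\delta$ and by
\begin{equation}\label{eq:quadrics}
z_{ij}(z_{ij}+t_i),\qquad z_{ij}z_{il},\qquad z_{ij}w_i,\qquad w_i(2w_i+t_i),
\end{equation}
where $i,j,l$ denote distinct elements of $\{1,\ldots,n\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\leq n\leq2g+3$. If $n\leq3$, assume also that $\charac k\nmid 2g+1$. Then
\[
t\mapsto\psi_1-[\cW^1],\qquad w\mapsto[\cW^1],\qquad z_j\mapsto[\cZ^{1,j}]
\]
defines a surjection $\varphi_n:R_n\to\CH^*(\cH_{g,n})$, which sends $z_{ij}$ to $[\cZ^{i,j}]$. It is an isomorphism for $n\leq2g+2$. For $n=2g+3$ its kernel is generated by $w^{c_g}$, for some $3\leq c_g\leq g+1$.
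\end{theorem}

A change of variables gives the statements of~\cite[Theorems 0.3 and 0.4, and Section 6]{Lan24}.

\begin{corollary}\label{cor:Landi}
Keep these hypotheses, and write $\psi=\psi_1$ and $s=z_{23}$.
\begin{enumerate}
\item The ring $\CH^*(\cH_{g,1})$ has generators $\psi,w$ and relations
\[
(4g+2)((g+1)\psi-(g-1)w),\qquad w^2+\psi w.
\]
\item For $\CH^*(\cH_{g,2})$, add the generator $z_2$ and the relations
\[
z_2^2+\psi z_2,\qquad z_2w,\qquad(2g+1)\bigl((g+1)\psi^2+(3g-1)w^2-(g+1)z_2^2\bigr).
\]
\item For $n\geq3$, the ring $\CH^*(\cH_{g,n})$ has generators $w,z_2,\ldots,z_n,s$. With $b_g=(4g+2)(g+1)$, its relations are
\begin{gather*}
(8g+4)w-(4g+2)(g+1)(z_2+z_3-s),\\
z_iz_j\ \ (2\leq i<j),\qquad z_jw\ \ (j\geq2),\qquad z_2s,\qquad z_3s,\\
sw+(g+1)s^2,\qquad2w^2-(g+1)s^2,\qquad b_gz_{ij}^2\ \ (i\neq j),
\end{gather*}
together with $w^{c_g}$ if $n=2g+3$, and with
\begin{align*}
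&(2g+1)(g+1)(z_2^2-z_{ij}^2)\ \ (i\neq j)&&\text{if }n=3,\\
&s^2+sz_4,\quad s^2-z_4^2,\quad(g+1)(z_2^2-z_{ij}^2)\ \ (i\neq j)&&\text{if }n=4,\\
&s^2+sz_j\ \ (j\geq4),\quad s^2-z_j^2\ \ (j\geq2)&&\text{if }n\geq5.
\end{align*}
\end{enumerate}
\end{corollary}

We work in a larger stack of possibly singular double covers $y^2=f(x)$. Once the substitutions $y\mapsto y+h(x)$ are allowed, passing through the marked points imposes independent linear conditions on the equation of the curve. This gives the generators and the relations~\eqref{eq:quadrics} for all $n$ at once, while $\delta$ is the class of the discriminant. It remains to exclude further relations. In degree at least $3$ we restrict to the automorphism groups of a few explicit curves. In degree $2$ we normalize a node and apply the result on generators in genus $g-1$.

\begin{remark}
The hypothesis in~\cite{Lan24} is $\charac k>2g$. The only case it allows and Theorem~\ref{thm:main} excludes is $\charac k=2g+1$ with $n\leq3$. In that case the presentations are false, because there is an additional relation in degree $2g$ (Proposition~\ref{prop:counter}).

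We also show that $z_{ij}^2$ has order exactly $(4g+2)(g+1)$ for $3\leq n\leq2g+3$, and that $c_g=g+1$ (Propositions~\ref{prop:b} and~\ref{prop:c}). These complements are not used in the proof of Theorem~\ref{thm:main} or Corollary~\ref{cor:Landi}.
\end{remark}

Several ingredients have earlier sources. The relations themselves, the reduction of each graded piece to pure powers, and the use of restriction to substacks to bound orders are in~\cite{Lan24}. Canning and Larson~\cite{CL22}, following Casnati, obtain generators from independent point conditions, using models in $\P^1\times\P^1$ on the strata of a stratification. Detecting torsion on curves with automorphisms goes back to Mumford~\cite{Mum65}; see also~\cite{Bis24}. The closest precedent for our use of it is Zeng's computation of $K_0(\cH_g)$~\cite{Zen26}, which avoids envelopes by restricting to stabilizers. Zeng also observes that cubes give an extra relation in $K_0(\cH_2)$ in characteristic $3$, and our counterexample is of the same kind.

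\subsection*{Structure of the paper}
Section~\ref{sec:prelim} introduces the stacks and their divisor classes. Section~\ref{sec:generators} constructs $\varphi_n$ and proves that it is surjective. Section~\ref{sec:computation} finds its kernel and completes the proof. Section~\ref{sec:complements} contains the complements.

\section{Preliminaries on pointed double covers}\label{sec:prelim}
We use the Chow groups of quotient stacks of~\cite{EG98} and their basic properties: the localization sequence, the projective bundle formula, and homotopy invariance for torsors under vector bundles. We also use $\CH^*(B\mu_m)=\Z[\tau]/(m\tau)$, where $\tau$ is the class of any faithful character.

\subsection{Description of the stacks}
In this section we allow $g\geq1$. Over a scheme $S$, consider the following data:
\begin{itemize}
\item a smooth family $\pi:P\to S$ of complete curves of genus $0$, with a line bundle $L$ of relative degree $g+1$;
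\item a section $f$ of $L^2$, which defines a double cover $C=\{y^2=f\}$ of $P$ in the total space of $L$;
\item sections $x_1,\ldots,x_n$ of $\pi$, which may meet;
\item sections $y_i$ of $x_i^*L$ with $y_i^2=f(x_i)$, such that the sections $p_i=(x_i,y_i)$ of $C$ are disjoint.
\end{itemize}

\begin{definition}
Let $\cF_g$ be the stack of triples $(P,L,f)$, let $\cB_{g,n}$ be the stack of tuples $(P,L,x_1,\ldots,x_n)$, and let $\cY_{g,n}$ be the stack of all the data. Let $\cX_{g,n}\subset\cY_{g,n}$ be the open substack where the geometric fibers of $C$ are integral, that is, $f$ is not a square on them, and the $p_i$ are smooth points.
\end{definition}

For $g\geq2$, Arsie and Vistoli~\cite{AV04} identify $\cH_g$ with the open substack of $\cF_g$ where $f$ has only simple roots. Hence, as in~\cite{Per22,Lan23}, the stack $\cH_{g,n}$ is the open substack of $\cX_{g,n}$ defined by the same condition.

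\begin{remark}\label{rmk:flat}
The forgetful maps $\cY_{g,n}\to\cF_g$ and $\cY_{g,n}\to\cY_{g,1}$ are flat, since they are open in fiber powers of $C$. Thus the locus where $f$ is a square has codimension $(2g+3)-(g+2)=g+1$. Away from it the fibers are geometrically integral, so the preimage of an integral closed substack is integral of the same codimension. The map $\cX_{g,n}\to\cF_g$ is smooth, so $\cX_{g,n}$ is smooth and integral.
\end{remark}

A triple $(P,L,x_1)$ is locally isomorphic to $(\P^1,\cO((g+1)\infty),\infty)$. Therefore $\cB_{g,1}=BG$ with $G=(\mathbb{G}_a\rtimes\Gm)\times\Gm$, and all our pointed stacks are quotients by $G$. Whenever we speak of cycles or generic points, we tacitly base change to an approximation $U/G$ of $BG$, as in~\cite{EG98}.

\subsection{Classes of divisors}
On $\cB_{g,n}$ define
\[
t_i=c_1(x_i^*\omega_\pi),\qquad w_i=c_1(x_i^*L),\qquad z_{ij}=c_1(x_j^*\cO(x_i)),
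\]
and set $t=t_1$, $w=w_1$, $z_j=z_{1j}$. Then $z_1=-t$, and for $i\neq j$ the class $z_{ij}$ is that of the divisor $x_i=x_j$. A line bundle $N$ of relative degree $e$ differs from $\cO(ex_1)$ by a pullback from the base, so
\[
c_1(x_j^*N)=c_1(x_1^*N)+e(z_j+t).
\]
Taking $N=\omega_\pi$, $L$ and $\cO(x_i)$ shows that these classes satisfy~\eqref{eq:linear}.

The classes $t,w$ form a basis of the characters of $G$, so $\CH^*(\cB_{g,1})=\Z[t,w]$. The stack $\cB_{g,n}$ is a fiber product of $n-1$ projective line bundles over $\cB_{g,1}$, with hyperplane classes $z_j$, and $z_j^2=-tz_j$ by self-intersection. Hence
\begin{equation}\label{eq:B}
\CH^*(\cB_{g,n})=\Z[t,w,z_2,\ldots,z_n]/\bigl(z_j(z_j+t):2\leq j\leq n\bigr).
\end{equation}
Since $z_{ij}(z_{ij}+t_i)=z_j(z_j+t)-z_i(z_i+t)$, this is the quotient by the first family in~\eqref{eq:quadrics}.

On $\cH_{g,n}$ the divisors $\cW^i$ and $\cZ^{i,j}$ have equations $y_i=0$ and $x_i=x_j$, and $\omega_{C/S}$ is the pullback of $\omega_\pi\otimes L$. Thus
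\begin{equation}\label{eq:geometric}
[\cW^i]=w_i,\qquad[\cZ^{i,j}]=z_{ij},\qquad\psi_i=t_i+w_i.
\end{equation}

\section{Generators and relations}\label{sec:generators}

\begin{proposition}\label{prop:X}\leavevmode
\begin{enumerate}
\item If $g\geq1$ and $1\leq n\leq2g+5$, then $t,w,z_2,\ldots,z_n$ generate $\CH^*(\cX_{g,n})$.
\item If moreover $g\geq2$ and $n\leq2g+3$, then the relations of degree at most $2$ between them are exactly the linear combinations of~\eqref{eq:quadrics}.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cY'\to\cY_{g,n}$ be the vector bundle $\pi_*L$, with fiber coordinate $h$. In the variables $\eta_i=y_i-h(x_i)$ and $F=f-h^2$, the equations $y_i^2=f(x_i)$ read
\begin{equation}\label{eq:system}
F(x_i)-2\eta_ih(x_i)=\eta_i^2,\qquad i=1,\ldots,n.
\end{equation}
Let $\cS\to\cB_{g,n}$ be the vector bundle $\bigoplus x_i^*L$, with fiber coordinates $\eta_i$. Over $\cS$, the equations~\eqref{eq:system} are a linear system in $(h,F)\in\pi_*L\oplus\pi_*L^2$. Let $\cV\subset\cS$ be the open substack where it has rank $n$. There the points $(x_i,\eta_i)$ are distinct, so $\cY'|_{\cV}$ is the full space of solutions. It is therefore a torsor under a vector bundle on $\cV$.

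(1) Take a geometric point of $\cY'$ over $\cX_{g,n}$. We have
\[
H^0(C,L^2)=H^0(P,L^2)\oplus(y-h)H^0(P,L),
\]
so the linear part of~\eqref{eq:system} is the evaluation of $H^0(C,L^2)$ at $p_1,\ldots,p_n$. The curve $C$ is integral of arithmetic genus $g$, and $L^2(-\sum p_i)$ has degree $4g+4-n>2g-2$ on it. So its $H^1$ vanishes, and the evaluation is surjective. Hence the vector bundle $\cY'|_{\cX_{g,n}}$ is open in $\cY'|_{\cV}$, and $\CH^*(\cB_{g,n})\to\CH^*(\cX_{g,n})$ is surjective.

(2) The rank of~\eqref{eq:system} drops on the loci
\[
\{x_i=x_j=x_l\},\qquad\{x_i=x_j,\ \eta_i=\eta_j\}.
\]
These are integral of codimension $2$, with classes $z_{ij}z_{il}$ and $z_{ij}w_i$. It drops nowhere else. Indeed, outside them any right-hand side is attained by prescribing $h$ at the at most $g+1$ points of $P$ that occur twice among the $x_i$, and then $F$ at the at most $2g+3$ points that occur. A fiber of $C\to P$ has at most two points, so all of $\cY'$ lies over $\cV$. Therefore $\CH^*(\cY_{g,n})=\CH^*(\cV)$. By~\eqref{eq:B} and localization, its relations of degree at most $2$ are spanned by the first three families in~\eqref{eq:quadrics}.

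To reach $\cX_{g,n}$ we remove the locus where $f$ is a square, of codimension $g+1\geq3$, and then the loci $\Sigma_i$ where $p_i$ is singular. In $\cY_{g,1}$, the divisor $y_1=0$ has class $w$ and is the vector bundle $\pi_*(L^2(-x_1))$ over $\cB_{g,1}$. In this divisor, $\Sigma_1$ is the subbundle $\pi_*(L^2(-2x_1))$, of class $2w+t$. By Remark~\ref{rmk:flat}, each $\Sigma_i$ is integral away from the squares, of class $w_i(2w_i+t_i)$. This gives the fourth family.
\end{proof}

From now on $g\geq2$ and $1\leq n\leq2g+3$.

\begin{corollary}\label{cor:surjective}
The divisor $\Delta=\cX_{g,n}\setminus\cH_{g,n}$ is irreducible of class $\delta$. The map $\varphi_n$ is well defined, surjective, and injective in degree at most $1$.
\end{corollary}
\begin{proof}
The forms with a multiple root are an irreducible hypersurface, so $\Delta$ is irreducible by Remark~\ref{rmk:flat}. The discriminant is a reduced equation for it, since it vanishes to order one along a general family $(x^2-\epsilon)q(x)$. Put $x_1=\infty$ and write $f=\sum f_rx^{2g+2-r}$. For the maximal torus of $G$, the coefficient $f_r$ has weight $2w+rt$. The discriminant is homogeneous of degree $4g+2$ and isobaric of weight $(2g+2)(2g+1)$ in the $f_r$. So
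\[
[\Delta]=(4g+2)\cdot2w+(2g+2)(2g+1)t=\delta.
\]
The rest follows from Proposition~\ref{prop:X}, localization and~\eqref{eq:geometric}.
\end{proof}

\section{Computation of $\CH^*(\cH_{g,n})$}\label{sec:computation}

\subsection{The ring $R_n$}
Let $M$ be the quotient of $\Z[t,w,z_2,\ldots,z_n]$ by the relations~\eqref{eq:quadrics} with $i=1$. These say
\begin{equation}\label{eq:M}
tz_j=-z_j^2,\qquad z_jz_l=0,\qquad z_jw=0,\qquad tw=-2w^2
\end{equation}
for distinct $j,l\geq2$. Put $v=t+z_2+\cdots+z_n$. Then $vz_j=0$, $vt=v^2$ and $vw=-2w^2$. Hence in degree $d\geq1$ both $M$ and $R_n$ are spanned by $v^d,w^d,z_2^d,\ldots,z_n^d$.

In $M$, the first family in~\eqref{eq:quadrics} vanishes, and so does every relation in~\eqref{eq:quadrics} that involves the index $1$. Expanding the others, we see that $R_n$ is the quotient of $M$ by $\delta$ and the following elements, for distinct $i,j,l\geq2$:
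\begin{equation}\label{eq:expanded}
\begin{aligned}
A_i&:=w_i(2w_i+t_i)&&=(2g+1)(g+1)(t^2-z_i^2)-4(2g+1)w^2,\\
A_{ij}&:=z_{ij}w_i&&=(g+1)(t^2-z_i^2-z_j^2)-2w^2,\\
A_{ijl}&:=z_{ij}z_{il}&&=t^2-z_i^2-z_j^2-z_l^2.
\end{aligned}
\end{equation}
Define integers $a_n$ and $e_n$ by
\[
\begin{array}{c|cccc}
n&1&2&3&\geq4\\\hline
a_n&(2g+2)(2g+1)&(g+1)(2g+1)&g+1&1\\
e_n&4g(2g+1)&4g(2g+1)&2(2g+1)&2
\end{array}
\]

\begin{lemma}\label{lem:upper}
Let $d\geq3$, or $(n,d)=(1,2)$. In $R_n$ we have
\[
a_nv^d\in\Z w^d,\qquad a_{n-1}z_j^d=0\quad(2\leq j\leq n),\qquad e_nw^d=0.
\]
\end{lemma}
\begin{proof}
The pure power of $t$ has coefficient $a_1,a_2,a_3,a_4$ in $\delta,A_i,A_{ij},A_{ijl}$, respectively. For the first claim, multiply these relations by a power of $v$. For the second, multiply them by a power of a variable $z_m$ whose index does not occur in them. Finally, multiplying $\delta$, $A_{ij}$ and $A_{ijl}$ by a power of $w$ gives $-4g(2g+1)w^d$, $(4g+2)w^d$ and $4w^d$.
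\end{proof}

\subsection{Degree at least $3$}
The integers $a_n$ and $e_n$ are accounted for by automorphisms of curves.

\begin{proposition}\label{prop:high}
Let $n\leq2g+2$, and let $d\geq3$ or $(n,d)=(1,2)$. The kernel of $\varphi_n$ in degree $d$ is zero if $\charac k\nmid2g+1$ or $n\geq4$. In all cases it is killed by $(2g+1)^2$.
\end{proposition}
\begin{proof}
Assume first that $\charac k\nmid2g+1$. Consider the following smooth curves over $\overline{k}$, each with an action of a group $\mu_m$.
\[
\begin{array}{c|l|l|c|c}
&\text{curve}&\zeta\cdot(x,y)&m&\text{fixed points with }x\neq\infty\\\hline
1&y^2=x^{2g+2}+1&(\zeta x,\zeta^{g+1}y)&2g+2&0\\
2&y^2=x^{2g+2}+x&(\zeta x,\zeta^{g+1}y)&2g+1&1\\
3&y^2=x^{2g+2}+1&(\zeta x,\zeta^{g+1}y)&g+1&2\\\hline
4&y^2=x^{2g+1}+x&(\zeta^2x,\zeta^{2g+1}y)&4g&1\\
5&y^2=x^{2g+1}+1&(\zeta^2x,\zeta^{2g+1}y)&2g+1&2\\
6&y^2=x^{2g+1}+x&(\zeta^2x,\zeta^{2g+1}y)&2&2g+1
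\end{array}
\]
Among the rows whose last entry is at least $n-1$, the least common multiple of the orders $m$ is $a_n$ for rows 1--3 and $e_n$ for rows 4--6.

There are two points at infinity in rows 1--3 and one in rows 4--6, and all are fixed. Choosing $n$ distinct fixed points, with $p_1$ at infinity, gives a map $B\mu_m\to\cH_{g,n}$. Under it, $t$ and $w$ pull back, up to sign, to the characters by which $\mu_m$ acts on $1/x$ and on $y/x^{g+1}$. The class $z_j$ pulls back to $0$ if $x_j\neq\infty$, and to the pullback of $-t$ if $x_j=\infty$.

Let $\xi=\alpha v^d+\beta w^d+\sum\gamma_jz_j^d$ lie in the kernel. In rows 1--3, the class $w$ pulls back to $0$ and $t$ to a generator $\tau$.
\begin{itemize}
\item If only $p_1$ is at infinity, then $v\mapsto\tau$ and $\xi\mapsto\alpha\tau^d$. So $a_n\mid\alpha$.
\item If $p_1$ and $p_j$ are at infinity, then $v\mapsto0$ and $\xi\mapsto\pm\gamma_j\tau^d$. Only $n-2$ other fixed points are needed, so $a_{n-1}\mid\gamma_j$.
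\end{itemize}
By Lemma~\ref{lem:upper}, it follows that $\xi=\beta'w^d$ in $R_n$ for some $\beta'$. In rows 4--6 the class $w$ pulls back to a generator. Hence $e_n\mid\beta'$ and $\xi=0$.

If $\charac k\mid2g+1$ we must discard rows 2 and 5. For $n\geq4$ they were not used. In general, the other rows give each divisibility up to a factor $2g+1$. The first step then gives $(2g+1)\xi\in\Z w^d$, and the second gives $(2g+1)^2\xi=0$.
\end{proof}

\subsection{Degree $2$}

\begin{proposition}\label{prop:two}
For $1\leq n\leq2g+3$, the map $\varphi_n$ is injective in degree $2$.
\end{proposition}
\begin{proof}
Write $\cX=\cX_{g,n}$. By Proposition~\ref{prop:X}, the degree $2$ part of $R_n$ is $\CH^2(\cX)/\delta\,\CH^1(\cX)$. The kernel is generated by the classes of the integral divisors $D$ of $\Delta$.

Let $\tD$ be the closed substack of the universal $P$ over $\cX$ consisting of the points $a$ such that $f$ vanishes on $2a$. The projection $\nu:\tD\to\cX$ is finite, with image $\Delta$. Since $p_i$ is a smooth point, $a\neq x_i$. If $\sigma$ is the canonical section of $\cO(a)$, then
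\[
(L,f,y_i)\longmapsto\bigl(L(-a),\,f/\sigma^2,\,y_i/\sigma(x_i)\bigr)
\]
identifies $\tD$ with the complement of the sections $x_i$ in the universal $P$ over $\cX_{g-1,n}$, and preserves the classes $t,w,z_j$. So $\tD$ is open in an affine line bundle over $\cX_{g-1,n}$. Since $n\leq2(g-1)+5$, Proposition~\ref{prop:X}(1) shows that $\nu^*$ is surjective. By the projection formula, the pushforward of every divisor of $\tD$ lies in $\delta\,\CH^1(\cX)$, and so vanishes in $R_n$.

The forms with exactly $2g+2-r$ distinct roots have codimension $r$. By flatness, there are thus two possibilities for $f$ at the generic point of $D$.

If $f$ has one multiple root, of multiplicity $2$ or $3$, this root is rational over $k(D)$ because $\charac k\neq2,3$. Then $D$ is the birational image of a divisor of $\tD$, and $[D]=0$ in $R_n$.

Otherwise $f$ has exactly two double roots. By Remark~\ref{rmk:flat}, $D$ is then the preimage $\Gamma_n$ of the closure of the irreducible locus of such forms. Each double root has degree at most $2$ over $k(D)$, so $2[\Gamma_n]=0$ in $R_n$. For $n=1$, Proposition~\ref{prop:high} shows that $[\Gamma_1]$ also has odd order, so it vanishes in $R_1$. As $[\Gamma_n]$ is the pullback of $[\Gamma_1]$, it vanishes in $R_n$.
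\end{proof}

\subsection{Final computation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\leq2g+2$, combine Corollary~\ref{cor:surjective} with Propositions~\ref{prop:high} and~\ref{prop:two}.

Let $n=2g+3$. We know that $\varphi_n$ is surjective, and injective in degree at most $2$. For $d\geq3$ we have $z_j^d=2w^d=0$ in $R_n$ by Lemma~\ref{lem:upper}, and $v^d=v^{d-2}A_{234}=0$. So in degree $d$ the ideal $(t,z_2,\ldots,z_n)$ vanishes, and the only elements of $R_n$ are $0$ and $w^d$. It therefore suffices to prove $\varphi_n(w^{g+1})=0$.

On $\cH_{g,n}$ consider the map of vector bundles
\[
\pi_*L\oplus\cO\longrightarrow\bigoplus_ix_i^*L,\qquad(h,\lambda)\longmapsto(h(x_i)+\lambda y_i)_i.
\]
It is injective on fibers, because $L$ has degree $2g+2<n$ on $C$. Its cokernel is thus a vector bundle of rank $g$, with total Chern class
\[
\prod_{i=1}^{2g+3}(1+w_i)\prod_{r=0}^{g+1}(1+w+rt)^{-1}\equiv(1+w)^{g+1}\mod(t,z_2,\ldots,z_n).
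\]
Taking the part of degree $g+1\geq3$ gives $\varphi_n(w^{g+1})=0$.
\end{proof}

\subsection{Change of basis}

\begin{proof}[Proof of Corollary~\ref{cor:Landi}]
For $n\leq2$ substitute $t=\psi-w$. The linear relation is $\delta$, and $w^2+\psi w$, together with $z_2^2+\psi z_2$ and $z_2w$ if $n=2$, defines $M$. In $M$ we have $\psi^2=t^2-3w^2$, so the last relation in (2) is $A_2$.

For $n\geq3$ substitute $t=s-z_2-z_3$. The linear relation is again $\delta$. The ideal~\eqref{eq:M} is generated by the products $z_iz_j$, $z_jw$, $z_2s$, $z_3s$, by $2w^2+sw$, and by $z_j^2+sz_j$ for $j\geq4$. It is contained in the ideal of (3), so we may compare the remaining relations in $M$. There $sw=-2w^2$, $sz_j=-z_j^2$ for $j\geq4$, and $z_{ij}^2=tz_{ij}=t^2-z_i^2-z_j^2$ for distinct $i,j\geq2$. Hence
\begin{gather*}
A_{ij}=(g+1)z_{ij}^2-2w^2,\qquad A_{ijl}=z_{ij}^2-z_l^2,\\
A_i-(4g+2)A_{ij}=(2g+1)(g+1)(z_j^2-z_{ij}^2).
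\end{gather*}
The relations $sw+(g+1)s^2$ and $2w^2-(g+1)s^2$ are $\pm A_{23}$. The relations $b_gz_{ij}^2$ hold in $R_n$, since they equal $-\delta z_{ij}$ modulo the $A_{ij}$.

For $n=3$, the last displayed formula gives exactly the remaining relations of (3). For $n=4$, the relation $A_{234}$ is $s^2-z_4^2$, and it also identifies $z_{24}^2$ with $z_3^2$ and $z_{34}^2$ with $z_2^2$. Modulo it, the $A_{ij}$ say that all six classes $(g+1)z_{ij}^2$ equal $2w^2$, and the $A_i$ follow. For $n\geq5$, the $A_{ijl}$ say that all $z_j^2$ with $j\geq2$ are equal and that $t^2=3z_2^2$; equivalently, $s^2=z_j^2$ for all $j\geq2$. Modulo these, every $A_{ij}$ equals $A_{23}$, and the $A_i$ follow.
\end{proof}

\section{The two constants and the exceptional characteristic}\label{sec:complements}

\subsection{The values of $b_g$ and $c_g$}

\begin{proposition}\label{prop:b}
For $3\leq n\leq2g+3$, the class $[\cZ^{i,j}]^2$ has additive order exactly $b_g=(4g+2)(g+1)$.
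\end{proposition}
\begin{proof}
By Proposition~\ref{prop:two} we may work in $R_n$, where $b_gz_{ij}^2=0$. The degree $2$ part of $M$ is free on $t^2,w^2,z_2^2,\ldots,z_n^2$. Map it to $\Q/b_g\Z$ by
\[
t^2\mapsto3,\qquad w^2\mapsto(g+1)/2,\qquad z_j^2\mapsto1.
\]
This kills the elements~\eqref{eq:expanded}. It sends $\delta t$, $\delta w$, $\delta z_j$ to $b_g$, $-gb_g$, $-b_g$, which are zero. So it factors through the degree $2$ part of $R_n$, and it sends every $z_{ij}^2$ to $1$.
\end{proof}

\begin{proposition}\label{prop:c}
We have $[\cW^1]^g\neq0$ in $\CH^*(\cH_{g,2g+3})$. Hence $c_g=g+1$.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Fix distinct $x_1,\ldots,x_{2g+3}\in k$. For $y\in\P^{2g+2}$, let $f$ be the form of degree $2g+2$ with $f(x_i)=y_i^2$. The open set $U$ where $f$ has simple roots maps to $\cH_{g,2g+3}$, and $w$ pulls back to the hyperplane class. By localization, it suffices to show that every subvariety $Y\subset\P^{2g+2}\setminus U$ of dimension $g+2$ has even degree.

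On a smooth complete intersection $Q$ of even degree, every cycle of dimension greater than $\frac12\dim Q$ has even degree. Indeed, by the weak Lefschetz theorem, its class in \'etale cohomology modulo $2$ is a multiple of a power of the hyperplane class. This settles the case where $Y$ lies in a locus $y_i=f'(x_i)=0$, which by Lagrange interpolation is a smooth quadric of dimension $2g$.

Otherwise, pass to a finite purely inseparable extension of $k(Y)$, necessarily of odd degree, over which $f=u^2q$ with $u$ a form of degree $r\geq1$. Then $u(x_i)\neq0$, and $\eta_i=y_i/u(x_i)$ defines a point of
\[
Q=\{\eta\in\P^{2g+2}:\eta_i^2=q(x_i)\text{ for a form }q\text{ of degree }2g+2-2r\}.
\]
This locus is cut out by the $2r$ quadrics $\sum_ix_i^m\eta_i^2/\prod_{j\neq i}(x_i-x_j)$, for $0\leq m<2r$. Each of its points has more than $2r$ nonzero coordinates, so by Vandermonde it is a smooth complete intersection of dimension $2(g+1-r)$.

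The morphism $\P^r\times Q\to\P^{2g+2}$ given by $(u,\eta)\mapsto(u(x_i)\eta_i)_i$ pulls the hyperplane class back to the sum $H_1+H_2$ of the two hyperplane classes. By construction, it maps some subvariety $Y'$ onto $Y$ with odd degree. For $m\leq r$, the cycle $H_1^m\cap[Y']$ pushes forward to a cycle on $Q$ of dimension $g+2-m>g+1-r$, which has even degree. So $(H_1+H_2)^{g+2}\cap[Y']$ has even degree, and hence so does $Y$.
\end{proof}

\subsection{Characteristic $2g+1$}

\begin{proposition}\label{prop:counter}
Suppose that $\charac k=p=2g+1$ and $n\leq3$. Then
\[
\kappa=\bigl(4w+(p+1)t\bigr)\prod_{r=2}^{p-1}(2w+rt)
\]
is a nonzero element of the kernel of $\varphi_n$.
\end{proposition}
\begin{proof}
Over an algebraically closed field, the forms with a root of multiplicity at least $p$ are the products $(\alpha x+\beta)(\gamma x^p+\epsilon)$. They form the complete intersection
\[
f_2=\cdots=f_{p-1}=0,\qquad f_0f_{p+1}=f_1f_p
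\]
in the vector bundle $\pi_*L^2$ over $\cB_{g,1}$. Its class is $\kappa$, since $f_r$ has weight $2w+rt$. The stack $\cH_{g,n}$ maps to its complement, so $\varphi_n(\kappa)=0$.

Define a homomorphism $M\to\mathbb{F}_p[\tau]$ by $w\mapsto\tau$, $t\mapsto-2\tau$, and $z_j\mapsto0$ for $j\geq2$. It kills $\delta$, $A_i$ and $A_{ij}$, and there is no $A_{ijl}$ because $n\leq3$. So it factors through $R_n$, and it sends $\kappa$ to $(2\tau)^{p-1}\prod_{r=2}^{p-1}(1-r)\neq0$.
\end{proof}

\begin{remark}
For $n=3$, the statement in~\cite{Lan24} also allows $b_g=(2g+1)(g+1)$. This is a multiple of $p$, so the same homomorphism rules it out too. The envelope argument fails in this characteristic because of imperfect fields: over $k(a)$, the form $x(x^p-a)$ lies in the discriminant but has no nonconstant square factor.
\end{remark}

\end{document}
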